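# Universal Robustness of Local Projections and the Price of a Specification Search

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study impulse response inference when the data may be nonlinear, nonstationary, or subject to breaks, and the specification is chosen after looking at the data. Given any countable list of forecasting rules, let $R$ be the smallest attainable sum of cumulative squared forecast bias and a description length penalty. A local projection (LP) on the forecast errors of the rules picked by an information criterion gives asymptotically the same confidence interval as a regression on the true shocks whenever $(h+1)R^2=o(T)$, where $h$ is the horizon and $T$ the sample size. Up to a factor that can diverge arbitrarily slowly, no procedure can weaken this condition. For the conventional LP with lag length chosen by AIC or BIC from at most $\bar p$ lags, we prove uniform validity when $h\bar p^2$ is sufficiently small relative to $T$, and we show that coverage can tend to zero beyond this boundary.

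## 1 Introduction

Local projections (Jordà, 2005) owe much of their appeal to the belief that they forgive errors in the dynamic specification. Montiel Olea, Plagborg-Møller, Qian, and Wolf (2026, henceforth MPQW) made this belief precise. Suppose the data follow a stationary vector autoregression (VAR) up to a moving average term of order $T^{-\zeta}$. Then the LP interval at a fixed horizon has correct coverage when $\zeta>1/4$, whereas the VAR interval generally needs $\zeta>1/2$.

Two questions remain. The first is how far this robustness reaches. Macroeconomic series trend, break, and respond nonlinearly, and none of these features is a vanishing moving average perturbation of a stationary VAR. The second is whether robustness survives the way specifications are chosen, since researchers pick lags, controls, and break dates with the same data that they use for inference. MPQW recommend choosing lags by the Akaike criterion (AIC). They prove pointwise validity only for the Bayesian criterion (BIC) with $\zeta\ge1/2$, and they leave uniform validity open (their Supplemental Appendix C.3).

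This paper answers both questions with one condition. The researcher starts from any countable list of forecasting rules, none of which has to be correct. Each rule is charged for its cumulative squared distance from the true conditional mean and for the length of its description. We call the smallest total charge $R$ the *complexity* of the data generating process (DGP). The researcher selects rules by an information criterion and regresses the forecast error of the outcome on the forecast error of the impulse variable. Our main result is that the usual confidence interval from this regression agrees asymptotically with that of an oracle who knows the DGP, provided
$$(h+1)R^2=o(T).$$
The result needs no stationarity, mixing, linearity, or sample splitting, and the selected model need not be consistent.

The condition $\zeta>1/4$ is the special case $R\approx T^{1-2\zeta}$. The same interval also covers VARMA models of unknown order with autoregressive and moving average roots on the unit circle, a growing number of breaks at unknown dates, and drifting coefficients. A likelihood version of the result says that a model can lose to the truth by a likelihood ratio of $\exp\{o(\sqrt{T/h})\}$, for whatever reason, and still support oracle LP inference.

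The condition is essentially necessary. Beyond it, there are lists for which every valid interval is of larger order than the oracle interval, even though the truth is on the list and the data are in fact a random walk.

Finally, we settle the question about lag selection. Consider Gaussian shocks, horizon $T^\beta$, and a maximal lag length $T^\nu$ that is adequate for the DGP. If $\beta+2\nu<1$, the conventional LP interval after AIC or BIC is uniformly valid, whatever the persistence of the data. If $\beta+2\nu>1$ and $\beta<\nu<1/2$, its coverage tends to zero along a sequence of ARIMA(1,1,1) models. Our general procedure is valid along that same sequence.

**Literature.** Montiel Olea and Plagborg-Møller (2021) prove that LP inference is uniform over persistence and horizon in finite-order VARs. Xu (2026) allows infinite order, with lag lengths that obey rate conditions. Guo, Wang, and Xu (2026) treat persistence and local misspecification for overidentified LPs of fixed order. Inference after data-driven choice of controls is studied by Adamek, Smeekes, and Wilms (2024), Ballinari and Wehrli (2024), Cha (2026), and Yu, Chen, Du, and Li (2026), all under weak dependence. Kuersteiner (2005) studies automatic lag choice in stationary VARs, and Leeb and Pötscher (2005) explain why selection usually destroys uniformity. We know of no earlier result that permits an unrestricted search in a nonstationary or nonlinear time series, or that locates the limit of such robustness.

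Several of our tools are borrowed. The residual-on-residual regression and its product-form bias go back to Robinson (1988), Belloni, Chernozhukov, and Hansen (2014), and Chernozhukov et al. (2018). Luedtke and van der Laan (2016) and Lin, Khamaru, and Wainwright (2023) use martingale structure in semiparametric inference. Our $R$ is a pathwise version of the index of resolvability of Barron and Cover (1991), who build on Rissanen (1978), and Proposition 3.3 adapts their affinity argument to blocks of dates. Lai and Wei (1982) first analyzed least squares with general predictable regressors. The lower bound is a soft-covering argument in the spirit of Wyner (1975). Cai and Guo (2017) and Balakrishnan, Kennedy, and Wasserman (2023) give related bounds for independent data.

**Outline.** Section 2 sets up the problem. Section 3 contains the main result and its converse. Section 4 treats lag selection, and Section 5 concludes. Proofs are in the appendix.

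**Notation.** Every object, including the DGP and the horizon, may depend on $T\ge3$, except for constants such as $C$, $K$, and $q$. The results hold along every sequence that satisfies their assumptions. They are therefore uniform over any class on which the assumptions hold uniformly. We write $H=h+1\le T$. For sequences indexed by dates, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the Euclidean inner product and norm, and $\odot$ is the date-by-date product. For random $R$, $X=O_p(R)$ means $X/R=O_p(1)$. "Wpa1" means with probability approaching one.

## 2 Framework

### 2.1 Model and assumptions

The impulse variable $x_t$ and the outcome $y_t$ are square integrable and adapted to a filtration $\{\mathcal F_t\}_{t\ge0}$, which may contain unobserved variables. Write $E_t=E[\,\cdot\mid\mathcal F_t]$. Under recursive identification, the variables ordered before $x_t$ are counted as part of $\mathcal F_{t-1}$. For $t=1,\dots,T$, define the shock and the outcome's forecast error by
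$$u_t=x_t-E_{t-1}x_t,\qquad v_t=y_{t+h}-E_{t-1}y_{t+h}.$$
Let $\sigma_u^2=E\|u\|^2/T>0$, $\sigma_v^2=E\|v\|^2/T>0$, and $\omega=\sigma_v/\sigma_u$. The parameter of interest is
$$\theta=\frac{E\langle u,v\rangle}{E\|u\|^2}.$$
In a linear model with constant coefficients this is the usual impulse response. If the response changes over time, it is the variance-weighted average response. For the causal meaning of such coefficients in nonlinear models, see Kolesár and Plagborg-Møller (2025).

The main result restricts only the size of the forecast errors.

**Assumption 2.1.**

(i) $T\sigma_u^2/\|u\|^2$ and $T\sigma_v^2/\|v\|^2$ are $O_p(1)$.

(ii) There is a nonrandom $\kappa\ge1$ such that each of $e=u/\sigma_u$ and $e=v/\sigma_v$ satisfies one of the following:

- (a) $\max_t\,(e_t^2+E_{t-1}e_t^2)\le\kappa$ wpa1;
- (b) $E_{t-1}\exp(\lambda e_t)\le\exp(\kappa\lambda^2/2)$ for all $t$ and all real $\lambda$.

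For conditionally Gaussian errors with bounded normalized variances, $\kappa$ is a constant. If the normalized errors merely have bounded moments of order $q>2$, then (a) holds whenever $\kappa/T^{2/q}\to\infty$, under any form of conditional heteroskedasticity.

To turn a comparison with the oracle into a statement about coverage, the oracle's own interval must be valid. The following assumption is one sufficient condition.

**Assumption 2.2.** There are mean-zero, square integrable vectors $\varepsilon_t$, each $\mathcal F_t$-measurable and independent of $\mathcal F_{t-1}$, and nonrandom vectors $\phi_t,\phi_{t,i}$, such that
$$u_t=\phi_t'\varepsilon_t,\qquad v_t=\sum_{i=0}^h\phi_{t,i}'\varepsilon_{t+i}.$$
For some $q>4$, $E|u_t/\sigma_u|^q+E|v_t/\sigma_v|^q\le C$. Moreover, $\sum_t\operatorname{Var}\{u_t(v_t-\theta u_t)\}\ge T\sigma_u^2\sigma_v^2/C$.

This assumption does not restrict persistence or trends. Exogenous regime changes and stochastic volatility can be accommodated by conditioning on their paths.

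### 2.2 Estimators

Write $x=(x_t)_{t\le T}$ and $y=(y_{t+h})_{t\le T}$. A *rule* $j$ is a pair of sequences $(f_j,g_j)$, where $f_{j,t}$ forecasts $x_t$ and $g_{j,t}$ forecasts $y_{t+h}$. Both are computed from observed variables and are *predictable*, meaning $\mathcal F_{t-1}$-measurable. A *list* is a countable set of rules with nonrandom description lengths $\ell_j$ such that
$$\sum_j e^{-\ell_j}\le1,\qquad \ell_j\ge\log T.$$
Different parameter values count as different rules. Estimating parameters on the full sample is thus part of choosing $j$.

Given indices $\hat\jmath$ and $\hat k$, set $\hat u=x-f_{\hat\jmath}$ and $\hat v=y-g_{\hat k}$. The LP estimator, standard error, and level $1-\alpha$ interval are
$$\hat\theta=\frac{\langle\hat u,\hat v\rangle}{\|\hat u\|^2},\qquad \widehat{se}=\frac{|\hat u\odot(\hat v-\hat\theta\hat u)|_B}{\|\hat u\|^2},\qquad \mathrm{CI}=[\hat\theta\pm z_{1-\alpha/2}\,\widehat{se}],\tag{2.1}$$
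where $z_{1-\alpha/2}$ is the normal quantile and $|d|_B^2=\sum_{s,t}(1-|s-t|/B)_+d_sd_t$. The default bandwidth $B=1$ gives the heteroskedasticity-robust standard error, and integers $B>1$ give Newey–West standard errors. If both forecasts are least-squares fits on the same controls, (2.1) is the conventional LP interval by the Frisch–Waugh lemma.

The oracle quantities $\theta^*$, $se^*$, and $\mathrm{CI}^*$ are given by (2.1) with $(u,v)$ in place of $(\hat u,\hat v)$. We call CI *oracle equivalent* if its endpoints differ from those of $\mathrm{CI}^*$ by $o_p(se^*+\omega/\sqrt T)$.

For a penalty weight $c$, our selection criterion is
$$\hat\jmath\in\operatorname*{argmin}_{j:\ c\ell_j\le T}\Big\{\log\|x-f_j\|^2+\frac{c\ell_j}{T}\Big\},\qquad \hat k\in\operatorname*{argmin}_{k:\ cH\ell_k\le T}\Big\{\log\|y-g_k\|^2+\frac{cH\ell_k}{T}\Big\}.\tag{2.2}$$
The second penalty is larger because the sample contains only $T/H$ non-overlapping forecasts of the outcome.

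### 2.3 Complexity

Define the normalized forecast biases
$$a_{j,t}=\frac{E_{t-1}x_t-f_{j,t}}{\sigma_u},\qquad b_{j,t}=\frac{E_{t-1}y_{t+h}-g_{j,t}}{\sqrt H\,\sigma_v},$$
and the complexity
$$R=\min_j\{\|a_j\|^2+c\ell_j\}+\min_k\{\|b_k\|^2+c\ell_k\}.$$
This quantity is random, and the researcher need not know it.

**One list for many models.** Take countably many families of rules. Family $i$ has a discrete parameter with at most $e^{m_i}$ values and a real parameter $\vartheta\in\mathbb R^{d_i}$, $d_i\ge1$. For every integer $K\ge1$, list the rules with $\vartheta\in T^{-2K}\mathbb Z^{d_i}\cap[-T^K,T^K]^{d_i}$ and give them length
$$\ell=m_i+5Kd_i\log T+2\log(i+1).$$
Each grid has at most $T^{4Kd_i}$ points, so $\sum_je^{-\ell_j}\le1$.

Suppose that $\sigma_u,\sigma_v\ge T^{-K}$ and that, wpa1, the true conditional means belong to family $i$ with $\|\vartheta\|_\infty\le T^K$. Suppose also that the forecast sequences are $T^K$-Lipschitz in $\vartheta$ within sup-distance $T^{-K}$ of the truth. Rounding to the grid then gives $\|a\|,\|b\|\le1$, so $R\le2+2c\ell$ wpa1. Each real parameter thus costs of order $c\log T$.

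**Examples.** In these examples dimensions and coefficients are bounded, $\sigma_u,\sigma_v\ge T^{-K}$, and the data and initial values have second moments at most $T^K$.

1. *Local misspecification.* In the model of MPQW, the VAR forecasts at a fixed horizon miss the conditional means by $O(T^{-\zeta})$ in root mean square. Hence $R=O_p(T^{1-2\zeta}+c\log T)$.
2. *VARMA models.* Let all autoregressive and moving average roots lie on or outside the unit circle, and treat initial values as parameters. The forecasts obey linear recursions whose transition matrices $F$ satisfy $\|F^t\|\le M$ for $t\le2T$, with $M$ polynomial in $T$. The bound $\|(F+E)^t-F^t\|\le M\{(1+M\|E\|)^t-1\}$ gives the Lipschitz condition. Hence $R=O_p(c\log T)$, whatever the integration order or cointegration rank, and even if roots cancel.
3. *Breaks.* Let all coefficients of a VAR change at $m\ge1$ unknown dates, with products of consecutive companion matrices bounded by $T^K$. The same bound gives $R=O_p(cm\log T)$.
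4. *Drift.* Let the coefficient path of a VAR have bounded total variation, let the data have bounded second moments, and fix $h$. A path with $m$ breaks approximates the true path within $O(1/m)$, so $R=O_p(T/m^2+cm\log T)$. The best $m$ gives $R=O_p(T^{1/3}(c\log T)^{2/3})$.

Fractionally integrated and nonlinear families that satisfy the Lipschitz condition can be added to the same list.

## 3 Robust local projections after any search

### 3.1 Oracle equivalence and coverage

**The price of a search.** We first bound the effect of a specification chosen in a completely arbitrary way. Let
$$D=\|a_{\hat\jmath}\|^2+\kappa(\ell_{\hat\jmath}+\ell_{\hat k}),\qquad D'=D+\|b_{\hat k}\|^2.$$

**Proposition 3.1.** *Impose Assumption 2.1, and let $\hat\jmath,\hat k$ be any random indices with $D'=o_p(T)$. Then*
$$\hat\theta-\theta^*=O_p\Big(\frac{\omega\sqrt{HDD'}}{T}\Big),\qquad \widehat{se}-se^*=O_p\Big(\frac{\omega\sqrt{H(D+B\kappa\log T)D'}}{T}\Big)+o_p(se^*).$$
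*The same holds for fitted values within distance $\sigma_u/T$ of $f_{\hat\jmath}$ and $\sigma_v/T$ of $g_{\hat k}$.*

*Proof.* See Appendix A.2. ∎

The intuition is as follows. For a fixed rule, the forecast bias is predictable and the true forecast error is not. Their inner product is therefore a martingale, or a sum of $H$ martingales, however persistent or unstable the bias may be. The only systematic error is the product of the two biases, which is the double robustness found by MPQW. A search can make a martingale look systematic, but only by an amount governed by the description length of the rule it finds. Misspecification and search are thus paid for in the same units.

Real-time forecasts from any algorithm form a list with a single rule, so the proposition covers them as well.

**The main result.** The criterion (2.2) balances the two costs automatically.

**Proposition 3.2.** *Impose Assumption 2.1, let $c/\kappa\to\infty$, and select the rules by (2.2). If $HR=o_p(T)$, then*
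$$\hat\theta-\theta^*=O_p\big(\omega\sqrt H\,R/T\big).$$
*If*
$$HR^2=o_p(T),\tag{3.1}$$
*then CI is oracle equivalent, both for $B=1$ and for any $B\le\sqrt{T/H}/(\kappa\log T)$.*

*Proof.* See Appendix A.3. ∎

**Confidence intervals.** The feasible interval inherits the oracle's normal approximation whenever that approximation is nondegenerate. For stationary and mixing nonlinear DGPs at a fixed horizon, the oracle regression with slowly growing $B$ is covered by standard theory (Andrews, 1991). The next result handles nonstationary data and growing horizons.

**Corollary 3.1.** *Impose Assumption 2.2 and the conditions of Proposition 3.2, including (3.1), and set $B=1$. Then CI has length $O_p(\omega/\sqrt T)$ and*
$$\liminf_{T\to\infty}P(\theta\in\mathrm{CI})\ge1-\alpha.$$
*If the response is constant, meaning $E[u_tv_t]=\theta E[u_t^2]$ for all $t$, then coverage converges to $1-\alpha$.*

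*Proof.* See Appendix A.4. ∎

For illustration, take Gaussian shocks and $c=\log T$. A single interval then satisfies (3.1) in Example 1 when $\zeta>1/4$, in Example 2 when $h=o(T/\log^4T)$, in Example 3 when $Hm^2=o(T/\log^4T)$, and throughout Example 4. The researcher does not have to know which of these describes the data.

### 3.2 Selection by likelihood

A researcher with a list of complete probability models can instead select one model and use its implied forecasts at every horizon.

Suppose that $\mathcal F_t$ is generated by $\mathcal F_0$ and observed vectors $W_1,\dots,W_t$, where $W_t$ contains $x_t$ and $y_t$. The true conditional density of $W_t$ is $p_t$, and model $j$ specifies a positive conditional density $q_{j,t}$ given the observed past. Let $f_j,g_j$ be the conditional means under model $j$, set to zero where they do not exist. Choose $\hat\jmath=\hat k$ to maximize $\sum_{t=1}^{T+h}\log q_{j,t}-8\ell_j$, and define
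$$\Lambda_j=\sum_{t=1}^{T+h}\log\frac{p_t}{q_{j,t}},\qquad R_{\rm lik}=\inf_j\{\Lambda_j+8\ell_j\}.$$

**Proposition 3.3.** *Impose Assumption 2.1, with (b) holding for both errors. Suppose that, wpa1, at every date the selected model's own predictive distributions of $x_t/\sigma_u$ and $y_{t+h}/\sigma_v$ satisfy (b) after centering. Then $D'\le9\kappa R_{\rm lik}$ wpa1. Hence CI with $B=1$ is oracle equivalent if $H\kappa^2R_{\rm lik}^2=o_p(T)$.*

*Proof.* See Appendix A.5. ∎

For a linear Gaussian model, the added condition says that the model's forecast variances are at most $\kappa\sigma_u^2$ and $\kappa\sigma_v^2$. Given the tail conditions, the form of the misspecification is irrelevant. It enters only through the log-likelihood ratio.

### 3.3 The frontier cannot be moved

One might hope that a bias correction could weaken (3.1), at least when the truth is on the list. In general it cannot.

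**Proposition 3.4.** *Let $h\ge1$, $\alpha<1/2$, and $\log T\le r\le T/H$. There exist a finite list with $\ell_j\le2r$ and a finite family of Gaussian DGPs with the following properties.*

*(i) Each DGP satisfies Assumption 2.2 with common constants and a constant response, and its conditional means are on the list. Thus $R\le4cr$.*

*(ii) Under one member $P_0$, $x_t=y_t$ is a Gaussian random walk independent of all other observed variables, so $\omega=\sqrt H$.*

*(iii) Any interval with coverage at least $1-\alpha-o(1)$ uniformly over the family satisfies*
$$P_0\Big(\text{length}\ge\frac{\omega\sqrt H\,r}{350\,T}\Big)\ge1-2\alpha-o(1).$$

*Proof.* See Appendix A.6. ∎

The bound matches Proposition 3.2 up to the factor $c$, which may diverge arbitrarily slowly for Gaussian DGPs. If $Hr^2/T\to\infty$, no valid interval has the oracle length $O_p(\omega/\sqrt T)$. The loss occurs even at the random walk, so it cannot be avoided by testing whether the DGP is simple.

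## 4 Lag length selection

We now turn to the procedure used in practice. Let $x_t$ and $y_t$ be components of an $n$-vector $w_t$. The researcher fits VARs with an intercept and $p=1,\dots,\bar p$ lags by least squares on dates $1,\dots,N$, where $N=T+h$. With $\hat\Sigma(p)$ the residual covariance matrix, $\hat p_{\rm BIC}$ minimizes
$$\log\det\hat\Sigma(p)+n^2p(\log N)/N.$$
The AIC replaces $\log N$ by 2, so $\hat p_{\rm AIC}\ge\hat p_{\rm BIC}$ once $N\ge8$. Given $\hat p$, the *conventional LP interval* comes from the least-squares regression of $y_{t+h}$ on $x_t$, an intercept, and $w_{t-1},\dots,w_{t-\hat p}$, with $B=1$.

We take $x_t$ to be ordered first. With mutually independent structural shocks, any other recursive ordering reduces to this one if the variables ordered before $x_t$ are dated $t-1$.

**Assumption 4.1.** The dimensions $m\ge n$ are fixed.

(i) For $1-\bar p\le t\le N$, $w_t=\mu_t+\sum_{i=0}^{t-1}\Psi_i\varepsilon_{t-i}$ and $E\|w_t\|^2\le T^C$. Here $\mu_t$ is $\mathcal F_0$-measurable, the $n\times m$ matrices $\Psi_i$ are nonrandom, and the shocks are normalized so that $\Psi_0=J\equiv(I_n,0)$.

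(ii) $\varepsilon_t$ is $\mathcal F_t$-measurable and independent of $\mathcal F_{t-1}$. It has mean zero, $\operatorname{Var}(\varepsilon_t)\succeq I/C$, and $E\|\varepsilon_t\|^q\le C$ for some $q>4$.

(iii) $h\ge1$ and $\|\psi_h\|^2\le C\sum_{i<h}\|\psi_i\|^2$, where $\psi_i$ is the row of $\Psi_i$ that belongs to $y$.

(iv) For a nonrandom $\varrho$ and some nonrandom coefficients bounded by $T^C$,
$$\sum_{t=1}^N\Big\|E_{t-1}w_t-A_0^\circ-\sum_{i=1}^{\bar p}A_i^\circ w_{t-i}\Big\|^2=O_p(\varrho).$$

The responses $\Psi_i$ need not be summable or even bounded. No coefficient has to be large enough to be detected.

**Proposition 4.1.** *Impose Assumption 4.1. Let $\kappa_0=1$ if the shocks are Gaussian and $\kappa_0=T^{2/q}$ otherwise, and suppose that*
$$H(\varrho+\kappa_0\,\bar p\log T)^2=o(T).\tag{4.1}$$
*Then, for every data-dependent $\hat p$ with $\hat p_{\rm BIC}\le\hat p\le\bar p$, the conventional LP interval is oracle equivalent and satisfies the conclusions of Corollary 3.1.*

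*Proof.* See Appendix A.7. ∎

This gives the uniform validity that MPQW left open, for both AIC and BIC. It also covers a researcher who tries every lag length from $\hat p_{\rm BIC}$ upward and reports the most significant estimate.

The misspecification need not be local. Suppose the data or their differences follow a Gaussian VAR($\infty$) with bounded spectral density and $\sum_{i>p}\|A_i\|^2\le Cp^{-2s}$. Then one can take $\varrho=T\bar p^{-2s}$. At a fixed horizon, $\bar p\asymp\sqrt T/\log^2T$ satisfies (4.1) for every $s>1/2$.

The interaction between the horizon and the maximal lag length in (4.1) is real.

**Proposition 4.2.** *Let $h=\lfloor T^\beta\rfloor$ and $\bar p=\lfloor T^\nu\rfloor$, where $0<\beta<\nu<1/2$ and $\beta+2\nu>1$. There is a sequence of Gaussian ARIMA(1,1,1) DGPs that satisfies Assumption 4.1 with $\varrho=1$, and along which the coverage of the conventional LP interval with $\hat p_{\rm AIC}$ or $\hat p_{\rm BIC}$ tends to zero.*

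*Proof.* See Appendix A.8. ∎

In these DGPs the growth rate has a small and persistent predictable component. No single lag is worth its AIC penalty, yet the omitted lags together distort the long-horizon response. Describing the component takes many lags but only two ARMA parameters, so Corollary 3.1 applies once VARMA rules are on the list.

## 5 Conclusion

The results have three implications for applied work.

1. The robustness of LP is not tied to VARs. Any forecasting model can supply the controls if it fits well and has a short description. A researcher who prefers a structural or regime-switching model can keep it and run the LP on its forecast errors.
2. Standard errors need no adjustment for a specification search, provided the description length and the remaining forecast bias are small relative to $\sqrt{T/h}$.
3. Lag selection by AIC is safe under (4.1), but it can fail at long horizons. Adding parsimonious models of low-frequency dynamics to the list guards against the failure in Proposition 4.2.

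The analysis has limits. It is asymptotic, and it takes shock identification as given. Minimizing (2.2) over a rich list may be expensive, although Proposition 3.1 applies to whichever rules an algorithm finds. Our frontier is a worst case over lists, and special structure can allow more: for regular VARs of known order, Montiel Olea and Plagborg-Møller (2021) reach all horizons $h=o(T)$. We have not determined the exact boundary for AIC when $h$ exceeds $\bar p$, or the best dependence on $q$ under heavy tails.

## Appendix A: Proofs

In Sections A.2–A.5 we normalize $\sigma_u=\sigma_v=1$.

### A.1 A martingale bound

The lemma combines an exponential inequality of Bercu and Touati (2008) with the method of mixtures (de la Peña, Klass, and Lai, 2004).

**Lemma A.1.** *Let $G\ge1$ be an integer. Let $(e_t)$ be a finite sequence such that $e_t$ is $\mathcal F_{t+G-1}$-measurable, $E_{t-1}e_t=0$, and (a) or (b) of Assumption 2.1 holds. Put $\bar e=e/\sqrt G$, and let $d_j$ be predictable sequences indexed by a list. Then, for an absolute constant $C_0$, wpa1 and simultaneously for all $j$,*
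$$|\langle\bar e,d_j\rangle|\le\tfrac14\|d_j\|^2+C_0\kappa\ell_j,\tag{A.1}$$
$$\langle\bar e,d_j\rangle^2\le6\kappa\ell_j(\kappa+\|d_j\|^2)\quad\text{if }\|d_j\|^2\le T.\tag{A.2}$$

*Proof.* Let $s_t=e_t^2+E_{t-1}e_t^2$ in case (a) and $s_t=\kappa$ in case (b). In both cases $E_{t-1}\exp(\lambda e_t-\lambda^2s_t/2)\le1$ for every $\mathcal F_{t-1}$-measurable $\lambda$. In case (a) this follows from $e^{z-z^2/2}\le1+z+z^2/2$.

Fix $j$ and put $M=\langle\bar e,d_j\rangle$ and $V=\sum_td_{j,t}^2s_t$. For each residue class $i$ modulo $G$, iterated expectations show that
$$X_i=\exp\sum_{t\equiv i}\big(\lambda\sqrt G\,d_{j,t}e_t-\lambda^2Gd_{j,t}^2s_t/2\big)$$
has mean at most one. Since $\exp(\lambda M-\lambda^2V/2)=\prod_iX_i^{1/G}$, Hölder's inequality shows that this variable also has mean at most one. Integrating over $\lambda\sim N(0,\kappa^{-2})$ gives
$$E\Big[(1+V/\kappa^2)^{-1/2}\exp\frac{M^2}{2(\kappa^2+V)}\Big]\le1.$$
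Apply Markov's inequality at level $Te^{\ell_j}\le e^{2\ell_j}$ and sum over $j$. Outside an event of probability $1/T$, and on $\{\max_ts_t\le\kappa\}$, every $j$ satisfies
$$M^2\le\kappa^2(1+z)\{\log(1+z)+4\ell_j\},\qquad z=\|d_j\|^2/\kappa.$$
If $\|d_j\|^2\le T$, then $\log(1+z)\le2\ell_j$, which gives (A.2). In general $|M|/\kappa\le(1+z)/8+2\log(1+z)+8\ell_j\le z/4+C_0\ell_j$, which gives (A.1). ∎

By (A.1),
$$\tfrac12\|d_j\|^2-2C_0\kappa\ell_j\le\|\bar e+d_j\|^2-\|\bar e\|^2\le\tfrac32\|d_j\|^2+2C_0\kappa\ell_j.\tag{A.3}$$

### A.2 Proof of Proposition 3.1

Write $a=a_{\hat\jmath}$, $b=b_{\hat k}$, and $\bar v=v/\sqrt H$, so that $\hat u=u+a$ and $\hat v=v+\sqrt Hb$. Apply (A.2) to $u$ with $G=1$ and to $v$ with $G=H$, for each of the lists $\{a_j\}$ and $\{b_j\}$. Wpa1,
$$|\langle u,a\rangle|,\ |\langle\bar v,a\rangle|\le\sqrt6\,D,\qquad|\langle u,b\rangle|\le\sqrt{6DD'}.$$
Also $|\langle a,b\rangle|\le\sqrt{DD'}$. Therefore
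$$\|\hat u\|^2=\|u\|^2+O_p(D),\qquad\langle\hat u,\hat v\rangle=\langle u,v\rangle+O_p(\sqrt{HDD'}).$$
We have $T/\|u\|^2=O_p(1)$, $D=o_p(T)$, and $|\theta^*|\le\|v\|/\|u\|=O_p(1)$. The first claim follows.

For the standard error, put $\xi=v-\theta^*u$ and $d=\sqrt Hb-\hat\theta a-(\hat\theta-\theta^*)u$. The first claim gives $\|d\|=O_p(\sqrt{HD'})$. Moreover,
$$\hat u\odot(\hat v-\hat\theta\hat u)-u\odot\xi=a\odot\xi+u\odot d+a\odot d.$$
The map $|\cdot|_B$ is a seminorm, bounded both by $\sqrt B\|\cdot\|$ and by the sum of absolute values. Assumption 2.1(ii) gives $\max_t(|u_t|+|\xi_t|)=O_p(\sqrt{\kappa\log T})$. The first two terms on the right thus have seminorm $O_p(\sqrt{B\kappa(\log T)HD'})$. The third has seminorm at most $\|a\|\|d\|=O_p(\sqrt{HDD'})$. Dividing by $\|\hat u\|^2=\|u\|^2\{1+o_p(1)\}$ proves the second claim.

Finally, moving $a$ and $b$ by at most $1/T$ in norm changes the norms and inner products bounded in the first step by $o_p(1)$. This is harmless because $D\ge1$. ∎

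### A.3 Proof of Proposition 3.2

Both problems in (2.2) minimize $\|\bar e+d_j\|^2e^{\lambda_j}$ subject to $\lambda_j\equiv c\ell_j/\tau\le1$. Here $(\bar e,d_j,\tau)$ equals $(u,a_j,T)$ in the first problem and $(\bar v,b_j,T/H)$ in the second. With $U=\|\bar e\|^2$, both $U/\tau$ and $\tau/U$ are $O_p(1)$.

Let $j$ be the selected index, and let $k$ minimize $\|d_k\|^2+c\ell_k$. Since $HR=o_p(T)$, $k$ is feasible wpa1. Compare the criterion at $j$ and $k$, using (A.3) and $1+\lambda\le e^\lambda\le1+2\lambda$ on $[0,1]$. This gives
$$\tfrac12\|d_j\|^2+\Big(\frac{cU}{\tau}-4C_0\kappa\Big)\ell_j\le\tfrac92\|d_k\|^2+\Big(\frac{2cU}{\tau}+6C_0\kappa\Big)\ell_k.$$
As $\kappa=o(c)$, we obtain $\|d_j\|^2+c\ell_j=O_p(R)$ in both problems. Hence $D'=O_p(R)$, and Proposition 3.1 gives the rate.

Under (3.1), $R=o_p(\sqrt{T/H})$. For the stated bandwidths, $B\kappa\log T\le\sqrt{T/H}$; for $B=1$ this holds eventually because $\kappa\log T\le R$. Thus $H(D+B\kappa\log T)D'=o_p(T)$, and Proposition 3.1 gives oracle equivalence. ∎

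### A.4 Proof of Corollary 3.1

Condition (3.1) implies $H=o(T)$. Let $X_t$ be a function of $(\varepsilon_t,\dots,\varepsilon_{t+h})$ with bounded moments of order $1+s$, where $s\in(0,1]$. Within a residue class modulo $H$ the $X_t$ are independent. For independent centered $Y_i$, von Bahr and Esseen (1965) show that $E|\sum_iY_i|^{1+s}\le2\sum_iE|Y_i|^{1+s}$. Applying this to each class yields
$$T^{-1}\sum_t(X_t-EX_t)=o_p(1).\tag{A.4}$$
In particular, $\|u\|^2/T$ and $\|v\|^2/T$ converge in probability to one.

Let $z_t=u_t(v_t-\theta u_t)$, $z_t^\circ=z_t-Ez_t$, and $V=\sum_t\operatorname{Var}(z_t)$. We have $|\theta|\le1$, $\sum_tEz_t=0$, and $V\asymp T$. The variable $z_t^\circ$ is the sum of a centered function of $\varepsilon_t$ and $u_t\sum_{i\ge1}\phi_{t,i}'\varepsilon_{t+i}$. It therefore has mean zero given $\varepsilon_{t+1},\varepsilon_{t+2},\dots$. So $z_t^\circ$ is a martingale difference in reverse time, as in Montiel Olea and Plagborg-Møller (2021).

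A martingale difference array has a standard normal limit if its largest term tends to zero in $L^2$ and its sum of squares tends to one in probability (Hall and Heyde, 1980, Theorem 3.2). For $z_t^\circ/\sqrt V$, the first condition holds because $z_t^\circ$ has bounded moments of order $q/2>2$. The second holds by (A.4). Hence
$$\|u\|^2(\theta^*-\theta)/\sqrt V=\sum_tz_t^\circ/\sqrt V\ \to_d\ N(0,1).$$
Replacing $\theta$ by $\theta^*$ changes the sequence $z$ by $O_p(1)$ in norm. So (A.4) also gives
$$\|u\|^4(se^*)^2=V+\sum_t(Ez_t)^2+o_p(T).$$
The middle sum is nonnegative and $O(T)$, and it vanishes for a constant response. The claims follow for $\mathrm{CI}^*$, and for any interval whose endpoints are within $o_p(T^{-1/2})$ of those of $\mathrm{CI}^*$. ∎

### A.5 Proof of Proposition 3.3

Define the affinity $\rho_{j,t}=E_{t-1}\prod_{s=t}^{t+h}(q_{j,s}/p_s)^{1/2}$, which lies in $(0,1]$. For each residue class $i$ modulo $H$, the blocks $\{t,\dots,t+h\}$ with $t\equiv i$ and $1\le t\le T$ are disjoint. Dates outside these blocks contribute factors $(q_{j,s}/p_s)^{1/2}$ with conditional mean at most one. Hence
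$$E\Big[e^{-\Lambda_j/2}\prod_{t\equiv i}\rho_{j,t}^{-1}\Big]\le1.$$
Apply Markov's inequality at level $T^2e^{\ell_j}$ and sum over $i$ and $j$. Wpa1, for all $i$ and $j$,
$$0\le-\sum_{t\equiv i}\log\rho_{j,t}\le\Lambda_j/2+3\ell_j.$$
On this event $\Lambda_j+8\ell_j\ge2\ell_j$, so the infimum defining $R_{\rm lik}$ is attained, at $\hat\jmath$. At $j=\hat\jmath$ the right-hand side of the display equals $R_{\rm lik}/2-\ell_{\hat\jmath}$. In particular, $\ell_{\hat\jmath}\le R_{\rm lik}/2$.

Let $E^j$ denote expectation under model $j$. By Cauchy–Schwarz and the two tail conditions, at $j=\hat\jmath$ and for every real $\lambda$,
$$\rho_{j,t}\le\big(E_{t-1}e^{\lambda y_{t+h}}\,E^j_{t-1}e^{-\lambda y_{t+h}}\big)^{1/2}\le\exp\big(\lambda\sqrt Hb_{j,t}/2+\kappa\lambda^2/2\big).$$
Minimizing over $\lambda$ gives $-\log\rho_{j,t}\ge Hb_{j,t}^2/(8\kappa)$. Summing over the $H$ classes yields $\|b_{\hat\jmath}\|^2\le4\kappa R_{\rm lik}$. The same argument with blocks of length one yields $\|a_{\hat\jmath}\|^2\le4\kappa R_{\rm lik}$. Thus $D'\le9\kappa R_{\rm lik}$, and Proposition 3.1 applies. ∎

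### A.6 Proof of Proposition 3.4

Let $N=T+h$, $\rho=1-1/H$, and $\delta=r/(64T)$, so that $\delta H\le1/64$. Let $F$ be the $N\times N$ lower triangular Toeplitz matrix of the filter
$$\frac1{1+\delta}\cdot\frac{1-(\rho+\delta)L}{1-\rho L}=\frac1{1+\delta}\Big(1-\delta\sum_{i\ge1}\rho^{i-1}L^i\Big),$$
where $L$ is the lag operator, and put $\Gamma=FF'$. On the unit circle the squared modulus of the filter is a ratio of affine functions of the real part. It is therefore maximized at $\pm1$, where it is at most one. Hence $\Gamma\preceq I$. The second expression for the filter shows that $\Gamma\succeq(1-\delta H)^2(1+\delta)^{-2}I\succeq I/2$ and that $\operatorname{tr}(I-\Gamma)\le2\delta N$.

**The family.** Let $S=\lceil e^r\rceil$. Let $Z_1,\dots,Z_S$ be independent $N(0,I-\Gamma)$ paths that are observed and $\mathcal F_0$-measurable, and let $\varepsilon\sim N(0,I_N)$ be independent of them. Set $x_t=y_t=Y_1+\dots+Y_t$, where
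$$Y=\varepsilon\ \text{ under }P_0,\qquad Y=Z_k+F\varepsilon\ \text{ under }P_k,\quad k=1,\dots,S.$$
Under each DGP, past shocks can be recovered from past data, so the conditional means form a rule. List these $S+1$ rules with length $\log(S+1)\in[\log T,2r]$.

Under $P_0$ the response is one at every horizon. Under $P_k$ with $k\ge1$, the response at horizon $i$ is $1-\delta\sum_{s<i}\rho^s\in[63/64,1]$. This gives (i) and (ii). Since $\rho^s\ge1/e$ for $s\le h$, the common parameter value $\theta_1$ under $P_1,\dots,P_S$ satisfies
$$1-\theta_1\ge\delta h/e\ge Hr/(350T).$$

**Indistinguishability.** The mixture $\bar P=S^{-1}\sum_{k\ge1}P_k$ has density $S^{-1}\sum_k\lambda(Z_k,Y)$ relative to $P_0$. Here $\lambda(z,\cdot)$ is the ratio of the $N(z,\Gamma)$ density to the $N(0,I)$ density. Under $P_0$ and given $Y$, the summands are i.i.d. with mean one. Diagonalizing $\Gamma$ and evaluating the Gaussian integral gives $E_{P_0}\lambda(Z_1,Y)^2=1/\det\Gamma$. Therefore
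$$E_{P_0}\Big(\frac{d\bar P}{dP_0}-1\Big)^2\le\frac1{S\det\Gamma}\le e^{-r+2\operatorname{tr}(I-\Gamma)}\le e^{-7r/8}\to0.$$
So $\bar P$ and $P_0$ merge in total variation. A valid interval contains $\theta_1$ with probability at least $1-\alpha-o(1)$ under $\bar P$, and hence under $P_0$. Under $P_0$ it then contains both $\theta_1$ and 1 with probability at least $1-2\alpha-o(1)$. ∎

### A.7 Proof of Proposition 4.1

Here $v_t=\sum_{i=0}^h\psi_i\varepsilon_{t+h-i}$, $\sigma_u\asymp1$, and $\sigma_v^2\asymp\sum_{i\le h}\|\psi_i\|^2\ge1$. Rosenthal's inequality gives the moment bound in Assumption 2.2. The variance bound follows from Assumption 4.1(iii), because the part of $u_t(v_t-\theta u_t)$ that involves future shocks is uncorrelated with the rest. Assumption 2.1(i) follows from (A.4).

Take $\kappa$ to be a large constant in the Gaussian case, and $T^{2/q}$ times a slowly diverging sequence otherwise. The tail condition then holds for $u/\sigma_u$, $v/\sigma_v$, and each component of $\varepsilon$. By (4.1), we can choose $\kappa$ so that
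$$\bar R\equiv\varrho+\kappa\bar p\log T$$
satisfies $H\bar R^2=o(T)$. With $k=H+\bar p$, it follows that $k\bar R=o(T)$.

For a matrix power series $\Pi(L)$, let $\|\Pi\|_1$ and $\|\Pi\|_2$ be the $\ell^1$ and $\ell^2$ norms of the Frobenius norms of its first $k$ coefficients. Then $\|\Pi\|_1\le\sqrt k\|\Pi\|_2$, and $\|\Pi\Xi\|_s\le\|\Pi\|_s\|\Xi\|_1$ for $s=1,2$.

For a coefficient vector $\gamma=(\gamma_*,\gamma_0,\dots,\gamma_{\bar p},\gamma_\varepsilon)$, define
$$\chi_t(\gamma)=\gamma_*+\sum_{i=0}^{\bar p}\gamma_iw_{t-i}+\gamma_\varepsilon\varepsilon_t\quad(1\le t\le T),\qquad\pi_\gamma(L)=\sum_{i=0}^{\bar p}\gamma_iL^i\,\Psi(L)+\gamma_\varepsilon.$$
The next lemma uses a block small-ball argument as in Simchowitz et al. (2018).

**Lemma A.2.** *There is $c_0>0$ such that, for every fixed $K$, wpa1 all $\gamma$ satisfy*
$$\|\chi(\gamma)\|\ge c_0\sqrt T\,\|\pi_\gamma\|_2-T^{-K}\|\gamma\|.$$

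*Proof.* Fix $\gamma$. For $t\ge k$, $\chi_t$ is the sum of an $\mathcal F_{t-k}$-measurable variable and $\sum_{i<k}\pi_{\gamma,i}\varepsilon_{t-i}$. The latter is centered and independent of $\mathcal F_{t-k}$. Its variance is at least $\|\pi_\gamma\|_2^2/C$ and its fourth moment is $O(\|\pi_\gamma\|_2^4)$. Hence $E_{t-k}\chi_t^4\le C'(E_{t-k}\chi_t^2)^2$ for a constant $C'$. By the Paley–Zygmund inequality, the event $\{\chi_t^2\ge\|\pi_\gamma\|_2^2/(2C)\}$ has probability at least some constant $p_0>0$ given $\mathcal F_{t-k}$.

Apply the Azuma–Hoeffding inequality within each residue class modulo $k$. Except with probability $k\exp\{-p_0^2T/(4k)\}$, this event occurs on at least a fraction $p_0/2$ of the dates $k,\dots,T$. In that case $\|\chi(\gamma)\|\ge c_0\sqrt T\|\pi_\gamma\|_2$.

A net of the unit sphere with polynomially small mesh has $\exp\{O(\bar p\log T)\}$ points, and $\bar p\log T=o(T/k)$. So wpa1 the inequality holds on the whole net. The bound $E\|w_t\|^2\le T^C$ implies that, wpa1, both sides are Lipschitz in $\gamma$ with a constant polynomial in $T$. A fine enough net and homogeneity complete the proof. ∎

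For a VAR with polynomial $A(L)=I-\sum_{i\ge1}A_iL^i$ and intercept $A_0$, define
$$r_t=A(L)w_t-A_0-J\varepsilon_t,\qquad\Delta(L)=A(L)\Psi(L)-J.$$
The sequence $r$ is the VAR's one-step forecast bias, so it is predictable. Applying Lemma A.2 row by row shows that, wpa1, all VARs with coefficients bounded by a given power of $T$ satisfy
$$\|\Delta\|_1\le C'\sqrt{k/T}\,(\|r\|+1).\tag{A.5}$$

**Step 1: least-squares fits are close to a list.** For the VAR in Assumption 4.1(iv), (A.5) gives $\|\Delta^\circ\|_1\to0$. The series $X=J'(I+\Delta^\circ J')^{-1}A^\circ$ satisfies $\Psi X=I$, and a Neumann expansion gives $\|X\|_1\le T^{C+2}$ for large $T$.

Take a unit vector $\gamma$ with $\gamma_\varepsilon=0$, and let $s$ be the norm of $(\gamma_0,\dots,\gamma_{\bar p})$. Since $\sum_i\gamma_iL^i=\pi_\gamma X$ and $\bar p<k$, we have $s\le T^{C+2}\|\pi_\gamma\|_2$. If $s\ge T^{-C-3}$, Lemma A.2 gives $\|\chi(\gamma)\|\ge T^{-2C-5}$. Otherwise the intercept dominates, and $\|\chi(\gamma)\|\ge\sqrt T|\gamma_*|-T^{C+2}s\ge1$. Both statements hold wpa1, uniformly in $\gamma$.

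It follows that, wpa1, every $\hat\Sigma(p)$ is nonsingular, and all coefficients in regressions of $w_t$ or $y_{t+h}$ on an intercept and at most $\bar p$ lags are bounded by a fixed power of $T$. Round these coefficients to a grid that contains zero and has polynomially small mesh, so that the fitted sequences move by at most $T^{-2}$. The grid defines lists with common length $\ell=O(\bar p\log T)$. Rounding changes the sums of squares compared below by $o_p(1)$.

**Step 2: the selected VAR fits well.** Since $\hat p\ge\hat p_{\rm BIC}$,
$$\hat\Sigma(\hat p)\succeq\hat\Sigma(\bar p),\qquad\log\det\hat\Sigma(\hat p)-\log\det\hat\Sigma(\bar p)\le\epsilon\equiv n^2\bar p(\log N)/N.$$
The eigenvalues of $\hat\Sigma(\bar p)^{-1}\hat\Sigma(\hat p)$ are thus at least one, with product at most $e^\epsilon$. Hence $\hat\Sigma(\hat p)\preceq e^\epsilon\hat\Sigma(\bar p)$.

Let tildes refer to the rounded VAR($\hat p$). Taking traces, using the optimality of least squares at $\bar p$ lags, and applying (A.3) componentwise gives
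$$\|J\varepsilon+\tilde r\|^2\le e^\epsilon\|J\varepsilon+r^\circ\|^2+o_p(1)\le\|J\varepsilon\|^2+O_p(\bar R).$$
By (A.3) again, $\|\tilde r\|^2=O_p(\bar R)$. By (A.5), $\|\tilde\Delta\|_1=o_p(1)$.

**Step 3: its iterated forecast also fits well.** Let $\tilde\psi(L)$ be the row of $\tilde A(L)^{-1}$ that belongs to $y$. Then $\psi=\tilde\psi J+\tilde\psi\tilde\Delta$. With the norms of $\psi$ and $\tilde\psi$ now taken over lags $0,\dots,h$, this gives $\|\tilde\psi J-\psi\|_2\le\|\tilde\psi\|_2\|\tilde\Delta\|_1$. Hence
$$\|\tilde\psi\|_1=O_p(\sqrt H\sigma_v),\qquad\|\tilde\psi J-\psi\|_1=o_p(\sqrt H\sigma_v).$$
The iterated forecast $\tilde g_t$ has error $y_{t+h}-\tilde g_t=\sum_{i=0}^h\tilde\psi_i(J\varepsilon_{t+h-i}+\tilde r_{t+h-i})$. Subtracting $v_t$ shows that its normalized bias $\tilde b$ satisfies
$$\sqrt H\sigma_v\,\tilde b_t=\sum_{i=0}^h(\tilde\psi_iJ-\psi_i)\varepsilon_{t+h-i}+\sum_{i=0}^h\tilde\psi_i\tilde r_{t+h-i}.$$
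Take the inner product with $\tilde b$ and apply Young's inequality to the second sum:
$$\|\tilde b\|^2=\sum_{s=1}^Nd_s\varepsilon_s+O_p(\sqrt{\bar R})\,\|\tilde b\|,\qquad d_s=\sum_{t=\max(1,s-h)}^{\min(s,T)}\frac{\tilde b_t(\tilde\psi_{t+h-s}J-\psi_{t+h-s})}{\sqrt H\sigma_v}.$$
For each fixed grid point, $d$ is predictable. At the selected point, $\|d\|=o_p(1)\|\tilde b\|$. So (A.1) bounds the first term by $o_p(1)\|\tilde b\|^2+O(\kappa\ell)$. It follows that $\|\tilde b\|^2=O_p(\bar R)$.

**Step 4: conclusion.** The forecast $\tilde g$ is linear in an intercept and $\hat p$ lags. The least-squares fit of $y$ on those regressors therefore has a weakly smaller sum of squares. Apply (A.3) with $G=H$ to the list of direct forecasts and to the list of iterated forecasts. This shows that the rounded least-squares fit has
$$\|b\|^2\le3\|\tilde b\|^2+O_p(\kappa\ell)=O_p(\bar R).$$
The same comparison with the $x$ equation of the rounded VAR gives $\|a\|^2=O_p(\bar R)$. Thus $D'=O_p(\bar R)$. Proposition 3.1 gives oracle equivalence, and Section A.4 gives coverage. ∎

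### A.8 Proof of Proposition 4.2

Choose $\nu'$ with $\max\{\beta,(1-\beta)/2\}<\nu'<\nu$. Put $M=T^{\nu'}$, $\rho=1-1/M$, and $\delta=1/(\sqrt T\log T)$, so that $\delta M\to0$. With i.i.d. standard normal $\varepsilon_t$, let $x_t=y_t=w_t$, $w_0=0$, and
$$w_t-w_{t-1}=e_t=\varepsilon_t+z_t,\qquad z_t=\delta\sum_{i\ge1}\rho^{i-1}\varepsilon_{t-i}.$$
The responses $\psi_i$ lie in $[1,1+\delta M]$. Iterating $z_t=(\rho-\delta)z_{t-1}+\delta e_{t-1}$ shows that an AR($\bar p$) has forecast bias $(\rho-\delta)^{\bar p-1}z_{t-\bar p+1}$, which decays faster than any power of $T$. So Assumption 4.1 holds with $\varrho=1$.

The covariance matrix $\Gamma$ of any stretch of $e$ satisfies $\|\Gamma-I\|_{\rm op}\to0$. The autocovariances at nonzero lags are at most $2\delta$, and their absolute sum is bounded.

**Step 1: AIC selects few lags.** Let $N$ stand for either $T$ or $T+h$. Let $P_p$ project onto $(1,w_{t-1},e_{t-1},\dots,e_{t-p+1})$ over dates $1,\dots,N$. We claim that, uniformly in $p\le\bar p$,
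$$\|P_pe\|^2\le1.5\,p+O_p(1).\tag{A.6}$$

Scale $w_{t-1}$ by $1/N$ and the other regressors by $N^{-1/2}$. The Gram matrix has three blocks:

- The block of the first two regressors has the usual nonsingular Brownian limit, because the partial sums of $z$ have variance $O(T\delta^2M^2)=o(T)$.
- The block of lagged $e$ is $I+o_p(1)$ in operator norm, because its entries have variance $O(1/N)$ and $\bar p^2=o(N)$.
- The off-diagonal block has norm $O_p(\sqrt{\bar p/N})$. Indeed, for $0\le i\le\bar p$, $\sum_te_{t-i}$ has variance $O(N)$, and the Gaussian quadratic form $\sum_tw_{t-1}e_{t-i}$ has mean $O(N)$ and variance $O(N^2)$.

With $S_i=\sum_te_te_{t-i}$, it follows that, uniformly in $p$,
$$\|P_pe\|^2\le\{1+o_p(1)\}N^{-1}\sum_{i=1}^pS_i^2+O_p(1).$$

The means contribute $N^{-1}\sum_{i\le p}(ES_i)^2\le4N\delta^2p=o(p)$. For the fluctuations, let $Q_p=N^{-1}\sum_{i\le p}(S_i-ES_i)^2$. A unit-norm linear combination of the $S_i$ is a quadratic form whose symmetric matrix has squared Frobenius norm $N/2$. The covariance matrix of the $S_i$ therefore has operator norm at most $N\|\Gamma\|_{\rm op}^2$. Their joint fourth cumulants are $O(N)$, since each is a sum of boundedly many traces of matrices with bounded operator norm and dimension $O(N)$. Hence, for $p\le2\bar p$,
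$$EQ_p\le\{1+o(1)\}p,\qquad\operatorname{Var}(Q_p)=O(p+p^2/N)=O(p).$$
Chebyshev's inequality gives $P(Q_p>1.15p)=O(1/p)$, which is summable along $p=\lceil1.1^i\rceil$. Since $Q_p$ increases in $p$, we get $Q_p\le1.3p+O_p(1)$ uniformly. This proves (A.6).

The residual sum of squares of the AR($p$) is $\|e\|^2-\|P_pe\|^2$, and $\|e\|^2/N\to_p1$. Comparing the AIC at $\hat p=\hat p_{\rm AIC}$ with its value at $p=1$ gives
$$2(\hat p-1)\le\{1+o_p(1)\}\|P_{\hat p}e\|^2\le1.6\,\hat p+O_p(1).$$
Thus $\hat p_{\rm BIC}\le\hat p_{\rm AIC}=O_p(1)$. By (A.6) with $N=T$, the projection $\hat P$ onto the selected LP controls satisfies $\|\hat Pe\|=O_p(1)$.

**Step 2: the bias dominates.** Let $G=\sum_{i=0}^h\rho^i\asymp h$ and $\xi_t=\sum_{i<h}\psi_i\varepsilon_{t+h-i}$. Since $\theta=\psi_h$,
$$y_{t+h}-\theta x_t=(1-\theta)w_{t-1}+\zeta_t,\qquad\zeta_t\equiv\xi_t+(G-\theta)z_t.$$
We have $\hat u=(I-\hat P)e$, and the LP residual has norm at most $\|\zeta\|$. Therefore
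$$\frac{|\hat\theta-\theta|}{\widehat{se}}\ge\frac{\langle e,\zeta\rangle-\|\hat Pe\|\,\|\zeta\|}{\max_t|\hat u_t|\,\|\zeta\|}.\tag{A.7}$$

Now $E\|z\|^2\asymp M/\log^2T$, and $\|z\|^2/E\|z\|^2\to_p1$ because its variance is $O(M/T)$. As $hM\le T$, we get $\|\zeta\|=O_p(\sqrt{Th})$. Next,
$$\langle e,\zeta\rangle=(G-\theta)\|z\|^2+\langle\varepsilon,\xi\rangle+\langle z,\xi\rangle+(G-\theta)\langle\varepsilon,z\rangle.$$
The last three terms are martingale sums with second moments $O(Th)$, $O(h^2M)$, and $O(h^2M)$, so each is $O_p(\sqrt{Th})$. Finally, $\max_t|\hat u_t|\le\max_t|e_t|+\|\hat Pe\|=O_p(\sqrt{\log T})$.

The numerator of (A.7) is thus a term of exact order $hM/\log^2T$ plus $O_p(\sqrt{Th})$, and the denominator is $O_p(\sqrt{Th\log T})$. Since $\beta+2\nu'>1$, the ratio diverges in probability. ∎
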